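# Brick decompositions along prescribed surfaces, and the complexity of graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martelli and Petronio proved that every irreducible, P²-irreducible 3-manifold with marked torus or Klein bottle boundary is an assembling of bricks. They suggested that this splitting always refines the JSJ decomposition. We prove that the splitting can be made to refine the JSJ decomposition, or any prescribed system of essential tori and Klein bottles, with an explicit linear bound on the loss of sharpness. This follows from a cutting theorem for surfaces of any genus that retains the gluing data. As an application, we determine the complexity of closed orientable graph manifolds up to a universal factor, including small Seifert manifolds.

## 1. Introduction

### Setting

We follow [MP]. A *spine* of a closed surface is a trivalent graph whose complement in each component is an open disc. A *pair* (M,X) is a compact connected 3-manifold M with a spine X of ∂M. We write #X for the number of boundary components, and 𝒳 for the class of pairs bounded by tori and Klein bottles.

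A polyhedron is *simple* if all its links embed in the complete graph K₄. Its *vertices* are the points with link K₄. A *skeleton* of (M,X) is a polyhedron P ⊂ M such that P∩∂M = X, P∪∂M is simple, and M∖(P∪∂M) is an open ball. The *complexity* c(M,X) is the least number of vertices of a skeleton. Matveev's unmarked complexity is denoted c(M). The two agree for closed M.

An *assembling* glues two pairs along boundary components, matching their spines. A *self-assembling* glues two boundary components of one pair so that their spines cross transversely twice. The *cost* of a combination of these operations is the sum of the complexities of the pieces, plus 6 for each self-assembling. The cost is at least the complexity of the result [MP, Proposition 2.6].

A non-trivial operation is *sharp* if equality holds. A *brick* is an irreducible, P²-irreducible pair in 𝒳 that is not the result of a sharp operation.

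### Previous results

**Decomposition theorem** [MP, Theorem 2.9]. *Every irreducible, P²-irreducible (M,X) ∈ 𝒳 is an assembling of bricks of cost c(M,X).*

This theorem does not say which surfaces occur in the splitting. For instance, it allows a manifold with many JSJ tori to remain unsplit. Martelli and Petronio suggested that the splitting always refines the JSJ decomposition. Martelli conjectured that all bricks are atoroidal [Mar, Conjecture 8.15], on the evidence of the orientable census up to complexity 10.

Matveev proved that cutting along an incompressible surface does not increase unmarked complexity [Mat, §4.2]; see also [BPHH]. That inequality forgets the gluing maps, so it gives no bound on the cost of reassembling the pieces.

Lackenby and Purcell determined complexity up to universal factors for elliptic and Sol manifolds [LP2]. They also treated closed fibred hyperbolic manifolds, with factors depending on the genus [LP1]. Jackson determined, up to a universal factor, the minimal triangulation size of Seifert manifolds with *non-empty* boundary [J]. For other closed graph manifolds there are general upper bounds [MP2, CM] and exact values in special families, such as those in [JRST].

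### New results

Let (M,X) ∈ 𝒳 be irreducible and P²-irreducible. Let F ⊂ int M be a closed, two-sided, π₁-injective surface with k components, each with χ ≤ 0. Let Mᵢ be the pieces obtained by cutting along F, and put

$$\delta=c(M,X)+5\,\#X-\sum_i c(M_i).$$

We will see that δ ≥ 0. For closed M, the number δ is the slack in Matveev's inequality, and δ ≤ c(M). No orientability is assumed in Theorems A and B.

**Theorem A.** *Suppose F consists of tori and Klein bottles, no two parallel and none boundary-parallel. Then (M,X) is an assembling of bricks in which every component of F is a gluing surface, and whose cost is at most*

$$c(M,X)+465\,\delta .$$

*In particular, every closed irreducible, P²-irreducible M has a decomposition into bricks that refines its JSJ decomposition and costs at most 466 c(M).*

For closed M and F = ∅ we have δ = 0, and this is the theorem of Martelli and Petronio. Our proof combines their theorem with the following one.

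**Theorem B.** *For F of arbitrary genus, there is a spine τ of F such that, marking each Mᵢ by the spine Xᵢ induced by X and τ,*

$$\sum_i c(M_i,X_i)\le c(M,X)+57\,\delta+62\,\bigl(k-\chi(F)\bigr).$$

The *same* spine is used on both sides of F, so the gluing is retained. The bound does not involve the normal weight of F.

To state the application, write a rational number x as a continued fraction [a₀; a₁,…,aᵣ], with aᵣ ≥ 2 if r > 0. Put ‖x‖ = a₁+⋯+aᵣ. A closed orientable Seifert fibration Y has an underlying base surface Σ, unnormalized invariants xⱼ = qⱼ/pⱼ, and Euler number e = −∑xⱼ. Define

$$w(Y)=1+|\chi(\Sigma)|+|e|+\sum_j\|x_j\|.$$

Now let M be a closed orientable irreducible graph manifold that is not an Anosov torus bundle. Fibre its JSJ pieces Yᵥ. For a twisted I-bundle over the Klein bottle, use the fibration over D²(2,2). The two fibre slopes on each JSJ torus are distinct. Let Ŷᵥ be the closed Seifert fibration obtained by filling each boundary torus of Yᵥ along the fibre of the other side. Put

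$$w(M)=\sum_v\bigl(w(\hat Y_v)+\#\partial Y_v\bigr).$$

**Theorem C.** *There is a universal constant K such that*

$$w(M)/K\le c(M)\le K\,w(M)$$

*for every closed orientable irreducible graph manifold M with infinite fundamental group, other than an Anosov torus bundle. This includes all closed orientable aspherical Seifert manifolds.*

The excluded irreducible manifolds are covered by [LP2], and c is additive under connected sum. Thus the complexity of every closed orientable graph manifold is determined up to a universal factor.

We do not prove that the decomposition in Theorem A can be made exactly sharp, and we do not settle Martelli's conjecture.

**Sources of ideas.** We use Matveev's cut spine, and we separate off the product regions as in Lackenby's parallelity bundles [L]. The key step, Lemma 2, is a discrete relative of Gaboriau's theorem on independent generators for systems of interval isometries [G]. Signatures were used to bound complexity by Cha [C].

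## 2. Cutting along a normal surface

Put h = #X. If P is a skeleton, then P∪∂M is a spine of M minus a ball, with at most 2h more vertices than P. So c(M) ≤ c(M,X)+2h, which settles Theorems A and B for F = ∅.

Assume from now on that F ≠ ∅. Then M is not S³, a lens space, a solid torus or a solid Klein bottle. By [MP, Theorem 3.8 and Remark 3.7], a minimal skeleton P makes P∪∂M a standard spine of N = M∖(open ball), after adding an outer collar to ∂M. Dually, N is a union of

$$n=c(M,X)+2h$$

truncated tetrahedra. Each component of ∂M consists of two truncation triangles, whose dual graph is its marking.

Isotope F to be normal. Let q be the number of tetrahedra containing a quadrilateral of F, and put F̂ = F∪∂N. We call the normal discs and the truncation triangles *discs*, and their sides *arcs*.

**Depth.** The surface F cuts each hexagonal face into rectangles and one central hexagon. The *depth* of an arc is one plus the number of arcs separating it from this hexagon. A family of parallel arcs has depths 1,…,m, and only its deepest member lies in ∂N. In a tetrahedron without quadrilaterals, the three sides of any triangle have equal depth.

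**Blocks.** The surface F cuts the tetrahedra into *product blocks*, which lie between parallel discs, and *core blocks*. A tetrahedron without quadrilaterals has one core block, which faces four triangles. A tetrahedron with quadrilaterals has two core blocks, each facing two triangles and a quadrilateral. A disc faces a core block exactly when it has a side of depth 1.

**Tiles.** Consider the cell structure on F̂ dual to the discs. Its 2-cells, called *tiles*, surround the points where F̂ meets the edges of the triangulation. Their corners are centres of discs, and each of their sides crosses one arc. Every tile along an edge e is a copy of the polygon Rₑ dual to e.

**The cut spine.** Let W be N cut along F. The standard cutting construction [Mat, §4.2] gives a simple spine Q of W. It has one copy of Rₑ for each gap between consecutive points of F̂∩e. The manifold W is the mapping cylinder of a map π: ∂W → Q, which identifies the two tiles at the ends of a gap with the corresponding copy of Rₑ.

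Near the centre of a block, Q has one of the following forms.

| Block | Model of Q | Discs of ∂W above it |
|---|---|---|
| Product | One disc | 2 |
| Core, with a quadrilateral | Three half-discs on a common diameter | 3 |
| Core, without quadrilaterals | Cone on K₄, made of six 120° sectors | 4 |

In each model, every disc of ∂W is a round Euclidean disc. Any two of these discs share exactly one sheet of Q, and that sheet is convex.

The polyhedron Q has n−q vertices. Its components are spines of the Mᵢ, one of which has had a ball removed. Removing a ball does not change Matveev's complexity, so ∑c(Mᵢ) ≤ n−q. Equivalently,

$$q+3h\le\delta.\tag{1}$$

## 3. Choosing the spine of F

Call a tetrahedron *active* if it contains a quadrilateral or meets ∂M. The number t of active tetrahedra satisfies

$$t\le q+2h.\tag{2}$$

Discs and corners of tiles lying in active tetrahedra are also called active.

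In each polygon Rₑ with an active corner, join every active corner to the next one by a *chord* running just inside the boundary. If there is only one active corner, its chord is a loop. There are 6t chords altogether. They cut Rₑ into an inner polygon and *lunes*, one for each chord.

Copy the chords into all tiles. This gives a graph D ⊂ F̂ whose vertices are the centres of the active discs and have valence 6 or 8. A *region* is a component of F̂∖D. It is either an inner polygon or an *outer region*, made of lunes and tiles without active corners. Every edge of D separates an inner polygon from an outer region.

**Lemma 1.**

(a) *All sides of tiles lying in one outer region cross arcs of the same depth. We call this the depth of the region.*

(b) *An outer region of F of depth j has an adjacent parallel outer region of depth j+1 in F̂. If j ≥ 2, it also has one of depth j−1 on its other side. These are obtained by moving each lune or tile to the next tile along the same edge.*

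(c) *Every loop in a region of F is null-homotopic in F.*

*Proof.* Delete the active centres from the graph formed by the sides of the tiles. Each lune, and each tile without active corners, is attached to what remains along a connected set. So an outer region contains exactly one component of the remaining graph.

That component passes only through centres of triangles in tetrahedra without quadrilaterals. The three sides of such a triangle have a common depth j. The parallel arcs of depth j+1 bound the next triangle, and so do those of depth j−1 when j ≥ 2. This proves (a) and (b).

By repeating (b), any loop in an outer region of F is homotopic in N to a loop in an outer region of ∂N. That region either lies in the boundary sphere or is a disc in ∂M, since all triangles of ∂M are active. So the loop is null-homotopic in M, and hence in F by π₁-injectivity. Inner polygons are discs, so (c) follows. ∎

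Give each edge of D the depth of its adjacent outer region. The copies of one chord of Rₑ are linearly ordered along e. Their depths can be read in any face dual to a side of the chord's lune. In order, they are

$$m,\dots,2,1,\;1,2,\dots,m'$$

for some m, m′ ≥ 1. Call the two halves of this list *stacks*.

Order the stacks arbitrarily. Then order all edges of D by **decreasing depth**, breaking ties by the order of the stacks. Write x ≺ a if x precedes a.

The *region graph* has one node for each region and one edge for each edge of D. Call an edge a of D∩F *selected* if its two adjacent regions are joined in the region graph by a path of edges preceding a. This is the greedy spanning tree construction. The unselected edges form a spanning tree of the region graph of each component of F.

**Lemma 2.** *Among the copies of any one chord, the selected edges are consecutive.*

*Proof.* Let a be selected, of depth j ≥ 2, and let a′ be the edge of depth j−1 in its stack. We show that a′ is selected. This suffices, because the selected depths in each stack then form an initial segment, and the two stacks meet at their edges of depth 1.

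The edge a′ lies in F, since it is not the deepest in its stack. Take a path in the region graph that joins the two sides of a and uses only edges preceding a. All its edges and outer regions have depth at least j ≥ 2.

Since F is two-sided, we can co-orient the component containing a so that at a the normal points towards a′. Move every edge and region of the path to its adjacent parallel copy in this direction. Lemma 1(b) shows that this is possible and preserves incidences. We obtain a walk joining the two sides of a′. Being connected, this walk lies in the component of F containing a′.

Each edge x of the path has moved to an edge x′ of the same stack, and

$$\operatorname{depth}(x')\ge\operatorname{depth}(x)-1\ge j-1.$$

If either inequality is strict, then x′ ≺ a′. Otherwise x has depth j, so its stack precedes that of a, and again x′ ≺ a′. Hence a′ is selected. ∎

Let C ⊂ F consist of the selected edges and all vertices of D∩F.

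**Lemma 3.** *In each component F₀ of F, one component of C has complement an open disc, and the other components of C are trees.*

*Proof.* The set F₀∖C consists of regions glued along open edges in the pattern of a tree. It is therefore connected. By Lemma 1(c) and van Kampen's theorem, its loops are null-homotopic in F₀.

Let U be the complement in F₀ of an open regular neighbourhood of C. Every boundary circle of U bounds a disc in F₀. If none of these discs contained U, then F₀ would be U with discs attached, and so would be simply connected. This is impossible since χ(F₀) ≤ 0.

Hence one of these discs contains U. Its complement is a regular neighbourhood of one component of C. The other complementary components of U are discs, so the other components of C are trees. ∎

Discard the tree components of C, and repeatedly delete leaves. The remaining graph τ₀ has all valences at least 2, and has disc complement in each component of F. Resolve each vertex of valence greater than 3 into a trivalent tree, in any fixed way. This defines the spine **τ**.

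## 4. Proof of Theorem B

### Attaching walls

Let Z be a spine of the non-spherical part of ∂W, in general position with respect to π. Thus π(Z) misses the vertices of Q and crosses its singular edges transversely. The self-intersections of π(Z) are transverse double points in the non-singular part of Q. No vertex of Z lies over any of these crossings.

Let κ(Z) be the total number of vertices of Z, crossings with singular edges, and double points. Then

$$\sum_i c(M_i,Z\cap\partial M_i)\le n-q+\kappa(Z).\tag{3}$$

To see this, add to Q the mapping cylinder of π restricted to Z, as in [MP, Remark 3.2]. The result is simple, also after adding the boundaries of the Mᵢ. It has one new vertex for each point counted by κ(Z). Its complement in the interior of each Mᵢ is a union of open balls. Puncturing faces that separate distinct balls gives skeleta without adding vertices, which proves (3).

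It remains to find Z isotopic to X together with the two copies of τ, with κ(Z) small.

### Counting branch points

Each edge of X has two parallel chords in ∂M. Choosing one of them for each edge gives a copy X₀ ⊂ D of X, with 3h edges.

Regard D as a graph in ∂W, so that it has two copies over F. Let G be its subgraph formed by both copies of C, by X₀, and by all vertices of D. Let G₀ ⊂ G consist of both copies of τ₀ and X₀. Put

$$\mu=-\chi(G_0)=2\bigl(k-\chi(F)\bigr)+h.$$

By Lemma 3, the sum of max(0, b₁−1) over the components of G is μ. Consequently,

$$-\chi(G')\le\mu\quad\text{for every subgraph }G'\subset G.\tag{4}$$

The graph H = π(D) has a vertex at the centre of each block of an active tetrahedron. We call these *product* or *core* vertices, according to the block. An edge of H corresponds to two consecutive copies of a chord. Call it *single* if exactly one of these copies lies in C∪X₀.

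By Lemma 2, C accounts for at most two single edges per chord. Each edge of X₀ accounts for at most one. So there are at most 12t+3h single edges.

Let J = π(G₀). The map π is injective near each vertex of D, so all valences in J are at least 2.

**Lemma 4.** *At most 44t+6h+μ product vertices have valence at least 3 in J.*

*Proof.* Form a graph J′ from J by cutting every single edge at its midpoint and detaching all edges at the core vertices.

A core vertex has valence 12 in H if its tetrahedron has no quadrilaterals. Otherwise each of the two core vertices has valence 10. So the number of leaves of J′ is at most

$$20t+2(12t+3h)=44t+6h.$$

Let J″ consist of the product vertices of J and the non-single edges of J joining them. It is obtained from J′ by removing the leaves and their edges, so χ(J′) ≥ χ(J″). Its preimage under π is a double cover of J″ contained in G. By (4), −2χ(J′) ≤ μ.

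Finally, the sum of (valence − 2) over the vertices of J′ is −2χ(J′). Hence the number of vertices of valence at least 3 is at most μ plus the number of leaves. ∎

### Counting crossings

We now perturb G₀ to a spine Z. Call a vertex of J *plain* if it is a product vertex of valence 2. Every component of J has a non-plain vertex, because every component of G₀ has a vertex of valence at least 3. So J is a union of paths with non-plain ends and plain interior vertices.

Over such a path, G₀ has one or two strands, each running its full length. The interior of the path lies in the non-singular part of Q. Push the strands slightly apart, so that their images are disjoint and parallel. This creates no crossings outside small neighbourhoods of the non-plain vertices.

At a non-plain vertex, use the Euclidean model of Section 2. If a disc of ∂W in this model meets G₀, it does so in a star with 2+ε ends, where 0 ≤ ε ≤ 6. We replace this star by the tree prescribed by τ or X, which has ε trivalent vertices.

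This tree can be drawn with 1+ε straight segments. First join two of its ends. Then attach the other ends one at a time to the appropriate edges. Each step is possible because the complementary regions remain convex. Choose all segments in general position.

Segments in different discs have images that cross at most once, since the discs share a single convex sheet. So two discs, with parameters ε and ε′, produce at most

$$(1+\varepsilon)(1+\varepsilon')\le1+4\varepsilon+4\varepsilon'$$

double points. A segment crosses the singular set at most once in the three-sheeted model, and at most twice in the six-sheeted model.

Let E be the sum of the parameters ε at a vertex of J. Counting also the E trivalent vertices, the contribution to κ(Z) is at most:

- 1+5E at a product vertex;
- 6+10E at a three-sheeted core vertex;
- 14+15E at a six-sheeted core vertex.

The constant terms at core vertices sum to at most 14 per active tetrahedron. The sum of all the parameters ε is −2χ(G₀) = 2μ. By Lemma 4,

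$$\kappa(Z)\le14t+(44t+6h+\mu)+30\mu=58t+37h+62\bigl(k-\chi(F)\bigr).$$

By construction, Z is isotopic to τ on both copies of F, and to X on ∂M. Combining (3) with (2) gives

$$\sum_i c(M_i,X_i)\le c(M,X)+57q+155h+62\bigl(k-\chi(F)\bigr).$$

By (1), 57q+155h ≤ 57δ. This proves Theorem B. ∎

## 5. Proof of Theorem A

We first need a version of the Kneser–Haken count.

**Lemma 5.** *Under the hypotheses of Theorem A, k ≤ 6δ.*

*Proof.* At most 6t active discs face core blocks, and t ≤ δ by (1) and (2). It suffices to show that each component F₀ of F contains such a disc.

Suppose F₀ does not. It contains some active disc, since otherwise it would be a single region, contrary to Lemma 1(c). So every outer region in F₀ contains a side of a tile ending at an active centre. If such a region had depth 1, the corresponding active disc would face a core block. Hence F₀ has no arcs of depth 1, and faces only product blocks.

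The components of W adjacent to F₀ are therefore I-bundles. Since F₀ is not parallel to any other component of F̂, they are bounded only by copies of F₀. Their union is then a closed 3-manifold inside N. This is impossible, because N is connected and has boundary. ∎

We also need that a spine of a torus or Klein bottle has an isotopic copy crossing it transversely exactly twice. Up to homeomorphism there are three cases [MP, §1]. Use (ℝ/ℤ)×[0,1], with (x,1) glued to (x+½,0) for the torus and to (−x,0) for the Klein bottle.

- On either surface, the θ-spine is the circle y = 0 together with the segment x = 0.1. For the copy, take the circle y = ½ and the vertical arc that starts at (0.2,½) and runs once around.
- On the Klein bottle, the other spine consists of the loops x = 0 and x = ½, joined by [0,½]×{¾}. For the copy, take the loops x = η(1−2y) and x = ½−η(1−2y), with η > 0 small. Join them at height ¼ inside 0 < x < ½.

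Thus any spine-matching identification of two boundary components of a pair is isotopic to a self-assembling.

Now take the markings given by Theorem B. The pairs (Mᵢ,Xᵢ) lie in 𝒳 and are irreducible and P²-irreducible. By [MP, Theorem 2.9], each is an assembling of bricks of cost c(Mᵢ,Xᵢ).

Glue the pieces by assemblings along a spanning tree of the dual graph of F, and by self-assemblings along the remaining components of F. By Theorem B and Lemma 5, the total cost is at most

$$\sum_i c(M_i,X_i)+6k\le c(M,X)+57\delta+68k\le c(M,X)+465\delta.\tag{5}$$

This proves Theorem A. ∎

## 6. Closed Seifert manifolds

From now on all 3-manifolds are orientable. We write A ≲ B if A is at most a universal constant times B. For closed aspherical irreducible manifolds, c is the least number of tetrahedra in a triangulation [MP, Theorem 2.3]. So c ≥ 1 for these manifolds, and a cover of degree d multiplies c by at most d.

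We use two known theorems.

**Jackson's theorem** [J, Theorem 1.1]. *Let Y be a Seifert manifold with non-empty boundary, other than a solid torus, with base surface Σ and singular fibre invariants xⱼ. If Y has a triangulation with n tetrahedra, then 1+|χ(Σ)|+∑‖xⱼ‖ ≲ n.*

A *weighted tree* is a plane tree with its vertices properly coloured black and white, and with positive integer weights on its edges. The degree of a vertex is the sum of the incident weights.

**Zannier's theorem** (in the form given in [PZ, §3]). *Let α and β be partitions of d whose parts, taken together, have greatest common divisor 1. If their total number of parts is at most d+1, there is a weighted tree with black degrees α and white degrees β.*

The next lemma produces covers of small Seifert manifolds that keep a definite proportion of each singular fibre.

**Lemma 6.** *Let 2 ≤ v ≤ u ≤ m, with u ≥ 3 and m ≥ 10⁴. The orbifold S²(u,v,m) has a connected cover of degree d ≤ 2m in which each of the three cone points has at least m/20 preimages of local degree 1.*

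*Proof.* Such covers correspond to connected bipartite maps with d edges whose black, white and face degrees divide u, v and m respectively. Here a face with 2r sides has degree r. These degrees are the local degrees of the cover.

Consider a weighted tree with ℓ edges and total weight d. Replacing each edge of weight s by s parallel edges gives a map with one face of degree ℓ and d−ℓ faces of degree 1.

Set a = ⌊m/u+½⌋, b = ⌊m/v+½⌋, A = au and B = bv. Then b ≥ a ≥ 1, and |A−m| ≤ min(u/2, m/3). The analogous bound holds for B. Distinguishing whether u and v exceed √m gives

$$|A-m|+a\le \tfrac m3+\sqrt m+1,\qquad |B-m|+b\le \tfrac m2+\sqrt m+1.$$

Put

$$d=\left\lceil\tfrac12(m+1+A-a+B-b)\right\rceil\le2m.$$

Each of 2(d−m), 2(d−A) and 2(d−B) is at least

$$m-|A-m|-|B-m|-a-b\ge \tfrac m6-2\sqrt m-2.$$

Hence d−m, d−A and d−B all exceed m/20+3. Consider the partitions

$$\alpha=(u^a,1^{d-A}),\qquad\beta=(v^b,1^{d-B}),$$

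where exponents denote repetition. Their total number of parts is m+1 or m+2.

*Case 1: there are m+1 parts.* Zannier's theorem gives a tree with m edges, and its map is the required one.

*Case 2: there are m+2 parts, and u or v is even.* In the corresponding partition, replace two parts 1 by one part 2. Then argue as in Case 1.

*Case 3: there are m+2 parts, and u and v are odd.* Now 2d = m+2+A−a+B−b, so m is even. Put f = d−A and s = max(2, v−f). Then 2 ≤ s ≤ v−1. Also s ≤ d−m, because d−m > 2 and

$$d-m-(v-f)=(b-1)(v-1)-(a-1)\ge0.$$

The partitions

$$(u^{a-1},\,u-s,\,1^{f-v+s}),\qquad(v^{b-1},\,1^{d-B})$$

of d−v have m+1−v+s ≤ d−v+1 parts in total. Realize them by a weighted tree. Join a new white vertex to a black vertex of degree u−s by an edge of weight s. Attach v−s black leaves of weight 1 to the new vertex.

This tree has degrees α and β and has m+1 edges. In its map, move one of the new leaves into a face between two of the s parallel edges. The face degrees become m, 2 and d−m−2 copies of 1. All of these divide m, as required. ∎

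**Proposition 7.** *If Y is a closed Seifert manifold whose base orbifold has non-positive Euler characteristic, then w(Y) ≲ c(Y).*

*Proof.* **Step 1: the Euler number.** Pull back the fibration to a closed orientable surface of genus g ≥ 1 that covers the base orbifold with degree d. After a further double cover, we may assume that the resulting circle bundle E has even Euler number ẽ = ±de. It has a triangulation with n = d·c(Y) tetrahedra. It suffices to prove |ẽ| ≲ n.

Since ẽ is even, H¹(E;ℤ/2) has dimension 2g+1, so g ≲ n. Moreover, some class in this group is non-zero on the fibre. Represent that class by a simplicial cocycle. Its dual normal surface Φ has at most one disc in each tetrahedron, so the total mod 2 Betti number of Φ is ≲ n.

Let V be the double of the disc bundle bounded by E, and let Σ₀ be the zero section of one half. The surface Φ projects to the base with odd degree, so [Φ] = [Σ₀] in H₂(V;ℤ/2). Hence there is a double cover Ṽ → V branched over the disjoint union Λ = Φ∪Σ₀.

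The normal Euler number of Φ is zero, since the normal to E gives a nowhere-zero normal field. The normal Euler number of Σ₀ is ±ẽ. The signature of V vanishes because V is a double. The G-signature theorem [AS] gives

$$\operatorname{sign}(\tilde V)=2\operatorname{sign}(V)-\tfrac12\,\Lambda\cdot\Lambda=\mp\tilde e/2.$$

The Smith exact sequence, with ℤ/2 coefficients, now gives

$$|\tilde e|/2\le\dim H_*(\tilde V)\le2\dim H_*(V,\Lambda)+\dim H_*(\Lambda)\lesssim n.$$

Thus |e| ≲ c(Y).

**Step 2: bases other than a sphere with three cone points.** In this case Y contains a π₁-injective vertical torus. Cut along it and apply Theorem B. We obtain one or two marked Seifert pieces, none a solid torus, of total complexity at most 58c(Y)+62.

Subdivide their truncated tetrahedra from Section 2, and cone off the boundary spheres. This triangulates the pieces with ≲ c(Y) tetrahedra. Jackson's theorem gives |χ(Σ)|+∑‖xⱼ‖ ≲ c(Y).

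**Step 3: base S²(u,v,m), with v ≤ u ≤ m.** The hypothesis on the base implies u ≥ 3. If m < 10⁴, then ∑‖xⱼ‖ is universally bounded.

Otherwise, pull Y back to the cover in Lemma 6, obtaining Ỹ. Each singular fibre of Y has at least m/20 lifts with the same Seifert invariant modulo integers. In particular, Step 2 applies to Ỹ. It gives

$$\frac m{20}\sum_j\|x_j\|\lesssim c(\tilde Y)\le2m\,c(Y).$$

Dividing by m completes the proof. ∎

## 7. Proof of Theorem C

### Markings and the Farey tree

A spine θ of a torus contains three slopes, which span a Farey triangle. This identifies isotopy classes of spines with vertices of the tree dual to the Farey tessellation. Adjacent vertices differ by a *flip*.

A product T²×I whose markings differ by one flip has complexity 1. A solid torus whose marking contains the meridian has complexity 0 [MP1]. Let ℓ(x) be the line of triangles having the slope x as a vertex. It follows that filling along x adds at most dist(θ,ℓ(x)) to the complexity.

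For a Seifert piece, remove fibred neighbourhoods of the singular fibres and choose a section. On every boundary torus, give the slope p·(section)+q·(fibre) the coordinate q/p. The fibre has slope ∞, and the meridians of the removed solid tori have slopes xⱼ.

Put r(θ) = dist(θ,ℓ(∞)). Let ν(θ) be the integer such that the finite slopes of θ lie in [ν(θ), ν(θ)+1]. We use three elementary properties of the Farey tree:

- A flip changes ν by at most 1.
- If r(θ) ≥ 1, the slope x of θ with largest denominator satisfies ‖x‖ = r(θ)+1. Its denominator is at least r(θ)+1.
- For every non-integer rational x, we have ‖x‖ = 1+dist(ℓ(∞),ℓ(x)).

**Lemma 8.** *Let Y be a Seifert manifold with non-empty boundary, whose base orbifold has negative Euler characteristic or is D²(2,2). For every marking X = {θ_T},*

$$|\chi(\Sigma)|+\sum_j\|x_j\|+\sum_T r(\theta_T)+\Bigl|\sum_jx_j+\sum_T\nu(\theta_T)\Bigr|\lesssim c(Y,X)+\#X.\tag{6}$$

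*Proof.* First suppose the base has negative Euler characteristic. From each θ_T, walk seven steps away from ℓ(∞). Let s_T be the slope of largest denominator in the final triangle. Its denominator is at least 8, and

$$\|s_T\|=r(\theta_T)+8,\qquad|s_T-\nu(\theta_T)|\le1.$$

Filling along all the s_T gives a closed Seifert manifold of complexity at most c(Y,X)+7#X.

Its base has non-positive Euler characteristic. Indeed, a closed orbifold with χ > 0, no reflectors, and a cone point of order at least 8 is one of S²(p), S²(p,p′), S²(2,2,p) and ℝP²(p). Removing one or more cone points of order at least 8 from these leaves χ ≥ 0, contrary to our assumption. Proposition 7 now gives (6).

As a consequence, for any two spines θ and θ′ of a torus,

$$\operatorname{dist}(\theta,\theta')\lesssim c(T^2\times I,\{\theta,\theta'\})+1.\tag{7}$$

To see this, fix a marked (pair of pants)×S¹ whose markings contain the fibre. Assemble it to the product along θ. By [MP, §1], we may match the fibre to any slope of θ. Choose a slope whose line does not contain the first edge of the path from θ to θ′. Then r(θ′) = dist(θ,θ′), so (6) gives (7).

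Finally, let the base be D²(2,2), and let θ be the marking. The left side of (6) does not depend on the section, so take x₁ = ½ and x₂ = −½. The manifold Y is doubly covered by T²×I. The lifted marked pair has complexity at most 2c(Y,X), as one sees by lifting a skeleton and puncturing a face.

The two lifted markings differ by the map x ↦ −x. This map inverts the edge of the Farey tree joining (0,1,∞) to (−1,0,∞). Hence r(θ) and |ν(θ)| are both at most dist(θ,−θ). So (7) gives (6). ∎

### The lower bound

If M is Seifert, apply Proposition 7. Otherwise, apply (5) and Lemma 5 to the JSJ tori. They give markings θ_T, common to the two sides of each torus, such that

$$\sum_v\bigl(c(Y_v,X_v)+\#X_v\bigr)\lesssim c(M).\tag{8}$$

Let T be a boundary torus of Yᵥ. Let x_T be the slope, in the coordinates of Yᵥ, of the fibre on the other side. Let r and r′ be the values of r(θ_T) on the two sides of T, so that r′ = dist(θ_T,ℓ(x_T)). The properties of the Farey tree give

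$$\|x_T\|\le1+r+r',\qquad|x_T-\nu(\theta_T)|\le1+r'.$$

The Seifert invariants of Ŷᵥ are the xⱼ together with the x_T. So these inequalities bound w(M) by a constant times the sum, over all pieces, of #Xᵥ and the left side of (6). Lemma 8 and (8) yield w(M) ≲ c(M).

### The upper bound

This is the standard construction (compare [MP2, CM]). From each Yᵥ remove neighbourhoods of the singular fibres and of one regular fibre. Choose the section so that the singular slopes xⱼ and the slopes x_T all lie in [0,1). The meridian of the regular fibre then has an integer slope b, with

$$|b|\le|e(\hat Y_v)|+\#\{\text{singular fibres}\}+\#\partial Y_v.$$

Mark every boundary torus of the remaining circle bundle by (0,1,∞). Its base is a disc or an annulus, or can be cut into pairs of pants and Möbius bands. The number of these parts is ≲ w(Ŷᵥ)+#∂Yᵥ. The bundles over them, marked using the section, belong to finitely many types. Each gluing between them costs at most one flip and one self-assembling. Hence the marked circle bundle has complexity ≲ w(Ŷᵥ)+#∂Yᵥ.

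For x ∈ [0,1), the triangle (0,1,∞) is a point of ℓ(∞) nearest to ℓ(x). So restoring a singular fibre costs at most ‖xⱼ‖. Restoring the regular fibre costs at most |b|+1. The two markings on a JSJ torus are at distance at most ‖x_T‖+1, so gluing along it costs at most ‖x_T‖+7.

Summing these costs gives c(M) ≲ w(M). This proves Theorem C. ∎
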